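\documentclass[10pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\E}{\mathbf{E}}
\newcommand{\OPT}{\mathrm{OPT}}

\title{The Robust Price of Anarchy of the Uniform Price Auction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the welfare of equilibria of the uniform price auction when bidders have submodular valuations and do not overbid. The price of anarchy of pure Nash equilibria is known to be $2.1884\ldots$. For mixed and Bayes-Nash equilibria, the best known upper bound was $3.1462$.

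We close this gap under complete information: the price of anarchy of mixed, correlated and coarse correlated equilibria is exactly $2.1884\ldots$. The proof uses a form of \emph{smoothness} that resembles one developed for altruistic games, in which each player has his own weight on the welfare of the other players. Our bidders are selfish, and the weight of a bidder is his share of the supply in an optimal allocation. Under incomplete information, we prove an upper bound of $2.2551$ that holds for arbitrarily correlated valuations. We also show that correlation can raise the price of anarchy above $2.21$, so the complete information bound does not extend to general priors.
\end{abstract}

\section{Introduction}

Many markets, such as those for government bonds or emission permits, sell a large number of identical units at once. A standard format is the \emph{uniform price auction}: bid-takers collect one bid per desired unit, the highest bids win, and every unit is sold at the highest losing bid. A bidder who asks for fewer units may lower the price of all the units he wins. This \emph{demand reduction} \cite{ausubel} leaves units with bidders who value them less. The \emph{price of anarchy} \cite{kp}, the worst ratio between the optimal welfare and the welfare of an equilibrium, measures the resulting loss.

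For submodular bidders who do not overbid, Birmpas et al.~\cite{birmpas} showed that the price of anarchy of pure Nash equilibria is exactly $2.1884\ldots$. This result leaves two issues unresolved:
\begin{enumerate}\itemsep0pt
\item Bidders may randomize, or adjust their bids over time by a learning rule. Their play is then described by a mixed or a coarse correlated equilibrium.
\item Bidders rarely know each other's valuations, and these valuations may be correlated. Their play is then described by a Bayes-Nash equilibrium.
\end{enumerate}
For mixed equilibria, and for Bayes-Nash equilibria with independent valuations, the best upper bound that we know of is $3.1462$, due to de Keijzer et al.~\cite{dekeijzer}.

This paper resolves the first issue and narrows the second to about three percent. Let $\kappa_1,\kappa_2\in(0,1)$ be the unique solutions of
\begin{equation}\label{eq:kappa}
\ln\frac{1}{1-\kappa_1}=1+\kappa_1,\qquad\qquad \ln\frac{1}{1-\kappa_2}=2\kappa_2 .
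\end{equation}
Then $\kappa_1=0.8414\ldots$ and $\kappa_2=0.7968\ldots$. We write
\[
R_1=1+\frac1{\kappa_1}=2.1884\ldots,\qquad\qquad R_2=1+\frac1{\kappa_2}=2.2550\ldots .
\]
The number $R_1$ is the constant of \cite{birmpas}. We prove three results:
\begin{enumerate}\itemsep0pt
\item Under \emph{complete information}, the price of anarchy of mixed, correlated and coarse correlated equilibria is exactly $R_1$ (Theorem~\ref{thm:complete}). The same holds if each bidder may submit only one price and one quantity.
\item Under \emph{incomplete information}, the price of anarchy is at most $R_2$ (Theorem~\ref{thm:bayes}). This holds for every prior, independent or not, and for the Bayesian analogue of coarse correlated equilibria.
\item With \emph{correlated valuations}, the price of anarchy of pure Bayes-Nash equilibria exceeds $2.21$ (Proposition~\ref{prop:lower}). Hence $R_1$ is not the answer for general priors.
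\end{enumerate}
We do not determine the exact Bayesian values. They lie in $[R_1,R_2]$ for independent valuations and in $(2.21,R_2]$ for correlated ones.

Our smoothness condition resembles the one that Chen, de Keijzer, Kempe and Sch\"afer \cite{chen} introduced for altruistic games. It gives each player $i$ a weight $\alpha_i$ of his own, and this weight multiplies a term that involves only the welfare of the \emph{other} players. Both features are useful for selfish bidders. A bidder who asks for more units has to displace the bids of others, but never his own, and those bids are bounded by the welfare of the others. Moreover, only a bidder who deserves a large share of the supply loses much by moving the price. We therefore let $\alpha_i$ be the optimal share of bidder $i$, and show that in every equilibrium
\[
(\text{value of $i$})+(R_1-1)\cdot\alpha_i\cdot(\text{social welfare})\ \ge\ (\text{value of $i$ in the optimum}).
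\]
The left-hand side has the form of an altruistic payoff. Since the shares add up to $1$, summing over the bidders gives the bound $R_1$.

\bigskip\noindent
\textbf{Related Work.~~}
Markakis and Telelis \cite{mt} began the study of the price of anarchy of this auction. They obtained a tight bound of $e/(e-1)$ for pure equilibria in undominated strategies, and also bounded the Bayesian price of anarchy. Syrgkanis and Tardos \cite{st} derived a constant bound from their theory of smooth mechanisms, which builds on Roughgarden's smoothness framework \cite{roughgarden}; see \cite{survey} for a survey. The bound of $3.1462$ in \cite{dekeijzer} is also a smoothness bound. It treats all bidders alike and charges a deviation to all winning bids, including the deviator's own. The closest work to ours is that of Birmpas et al.~\cite{birmpas}. The deviation in which a bidder demands a fixed number of units appears in their analysis of pure equilibria, and our Example~\ref{ex:tight} is a version of their lower bound.

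Several other ingredients are standard. Random deviations with density proportional to $1/(1-\gamma)$ are used in \cite{st,dekeijzer}. Deviations that depend only on a bidder's own valuation were used to handle correlated priors in sponsored search \cite{lpl,gsp}. Multipliers that differ between players occur in the duality analysis of Nadav and Roughgarden \cite{nadav}, and in type-dependent smoothness for first-price auctions with autobidders \cite{colini}. The constant $R_1$ also arises for first-price auctions with value maximizers or budgets \cite{deng,kroll}.

\bigskip\noindent
\textbf{Models of Bidding.~~}
Some restriction on bids is necessary. Otherwise, a bidder with no value can win everything for free by bidding very high while all others bid zero. We use the no-overbidding condition of \cite{dekeijzer,birmpas}: the first $\ell$ bids of a bidder add up to at most his value for $\ell$ units. Our upper bounds remain valid if each single bid must be at most the corresponding marginal value, after replacing the flat bid of Lemma~\ref{lem:flat} by the true marginal values on the same units. Our lower bounds use the standard, weaker condition.

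\section{Preliminaries}

There are $k$ identical units and $n\ge2$ bidders. Bidder $i$ has a non-decreasing valuation $v_i:\{0,\dots,k\}\to\mathbb R_{\ge0}$ with $v_i(0)=0$. Valuations are \emph{submodular}, that is, the marginal values $m_i(j)=v_i(j)-v_i(j-1)$ are non-increasing in $j$.

\begin{definition}[Uniform price auction]
A \emph{bid} of bidder $i$ is a vector $b_i(1)\ge\dots\ge b_i(k)\ge0$. It is \emph{admissible} if $\sum_{j\le\ell}b_i(j)\le v_i(\ell)$ for all $\ell$, and only admissible bids may be submitted. Given a profile $b$, the $k$ largest of the $nk$ entries win one unit each. The price $p(b)$ of a unit is the largest losing entry.
\end{definition}

Ties are broken by an arbitrary fixed rule, under which the entries of one bidder win in the order of their indices.\footnote{All $k$ units are allocated. To model an auction in which zero entries never win, add a bidder with valuation zero who wins all ties at zero.} We set $b_i(k+1)=m_i(k+1)=0$. Let $x_i(b)$ be the number of units won by $i$. His value, payment and utility are
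\[
W_i(b)=v_i(x_i(b)),\qquad P_i(b)=p(b)\,x_i(b),\qquad u_i(b)=W_i(b)-P_i(b).
\]
The \emph{social welfare} is $W(b)=\sum_iW_i(b)$, and $W_{-i}(b)=W(b)-W_i(b)$. We write $\OPT$ for the optimal welfare and $x^*$ for an optimal allocation, with $\sum_ix_i^*=k$. Winning entries are at least the price, so admissibility gives
\begin{equation}\label{eq:basic}
P_i(b)\ \le\ \sum_{j\le x_i(b)}b_i(j)\ \le\ W_i(b).
\end{equation}
In particular, utilities are never negative.

\subsection{Equilibrium Concepts}

\begin{definition}[Coarse correlated equilibrium]
Fix the valuations. A distribution over profiles $b$ is a \emph{coarse correlated equilibrium} if $\E[u_i(b)]\ge\E[u_i(b_i',b_{-i})]$ for every bidder $i$ and every admissible bid $b_i'$.
\end{definition}

Pure Nash, mixed Nash and correlated equilibria are special cases. Under incomplete information, the valuation profile $v$ is drawn from a prior with $\E[\OPT]<\infty$, and bidder $i$ observes $v_i$.

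\begin{definition}[Bayesian coarse equilibrium]
Consider a joint distribution of $(v,b)$ in which $v$ follows the prior and each $b_i$ is admissible for $v_i$. It is a \emph{Bayesian coarse equilibrium} if $\E[u_i(b)]\ge\E[u_i(\varphi(v_i),b_{-i})]$ for every bidder $i$ and every measurable map $\varphi$ from valuations to bids admissible for them.
\end{definition}

A \emph{Bayes-Nash equilibrium} is the special case in which each $b_i$ is a function of $v_i$ and of private randomness. The \emph{price of anarchy} of an equilibrium concept is the supremum of $\E[\OPT]/\E[W(b)]$ over all $n$, $k$, valuations or priors, and equilibria.

\subsection{Smoothness}

\begin{definition}[$(\lambda,\theta)$-smoothness]\label{def:smooth}
Let $\lambda>0$ and $\theta\in[0,1]^n$. The auction is \emph{$(\lambda,\theta)$-smooth at $v$} if there are random admissible bids $b_1^*,\dots,b_n^*$ such that every admissible profile $b$ satisfies
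\begin{equation}\label{eq:smooth}
\sum_{i=1}^n\Bigl(\theta_i\bigl(\E[u_i(b_i^*,b_{-i})]+P_i(b)\bigr)+(1-\theta_i)W_i(b)\Bigr)\ \ge\ \lambda\,\OPT .
\end{equation}
\end{definition}

To see the relation to altruism, let $\alpha_1,\dots,\alpha_n\ge0$ add up to $1$, and let $\theta_i=\lambda+(1-\lambda)\alpha_i$. Then
\begin{equation}\label{eq:identity}
\sum_i(1-\theta_i)W_i(b)=(1-\lambda)\Bigl(W(b)-\sum_i\alpha_iW_i(b)\Bigr)=(1-\lambda)\sum_i\alpha_iW_{-i}(b).
\end{equation}
Thus the term of bidder $i$ in \eqref{eq:smooth} contains the welfare of the others with a weight proportional to $\alpha_i$, as in \cite{chen}. There, $\alpha$ describes the preferences of the players. Here, it is chosen by the analysis.

\subsection{Preliminary Results}

\begin{proposition}\label{prop:extension}
\begin{enumerate}\itemsep0pt
\item[(a)] If the auction is $(\lambda,\theta)$-smooth at $v$, then $\E[W(b)]\ge\lambda\,\OPT$ in every coarse correlated equilibrium for $v$.
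\item[(b)] Suppose that the auction is $(\lambda,\theta)$-smooth at every $v$, with the same $\lambda$ and $\theta$, and that the distribution of $b_i^*$ depends (measurably) only on $v_i$. Then $\E[W(b)]\ge\lambda\,\E[\OPT]$ in every Bayesian coarse equilibrium, for every prior.
\end{enumerate}
\end{proposition}
\begin{proof}
In both cases, averaging the equilibrium condition over the deviation gives $\E[u_i(b_i^*,b_{-i})]\le\E[u_i(b)]$. Take expectations in \eqref{eq:smooth}. Since $u_i(b)+P_i(b)=W_i(b)$, the expectation of the $i$-th term is at most $\E[W_i(b)]$.
\end{proof}

If the equilibrium conditions hold only up to an additive $\varepsilon$, the same proof loses at most $n\varepsilon$. Our bounds therefore apply, in the limit, to the average welfare of no-regret learning.

Given $b_{-i}$, let $\beta_i(1)\le\dots\le\beta_i(k)$ be the $k$ largest entries of the bidders other than $i$, in increasing order. We call them the \emph{thresholds} of $i$.

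\begin{lemma}\label{lem:thresholds}
Let $b$ be a profile and $q=x_i(b)$.
\begin{enumerate}\itemsep0pt
\item[(a)] The winning entries of the other bidders are $\beta_i(q+1),\dots,\beta_i(k)$.
\item[(b)] If $q\ge1$, then $p(b)=\max\{b_i(q+1),\beta_i(q)\}\le b_i(q)$.
\item[(c)] If $b_i(j)>\beta_i(j)$, then $q\ge j$.
\end{enumerate}
\end{lemma}
\begin{proof}
The others win with their $k-q$ largest entries, which proves (a). Their largest losing entry is then $\beta_i(q)$, and that of $i$ is $b_i(q+1)$. Both are at most the winning entry $b_i(q)$, which proves (b). If $q<j$, then $b_i(j)$ loses while an entry equal to $\beta_i(j)$ wins, so $b_i(j)\le\beta_i(j)$. This proves (c).
\end{proof}

\section{Complete Information}\label{sec:complete}

In this section, $\kappa=\kappa_1$ and $\lambda=1/R_1=\kappa/(1+\kappa)$. Thus $1-\lambda=1/(1+\kappa)$.

\begin{theorem}\label{thm:complete}
The price of anarchy of the uniform price auction is exactly $R_1=2.1884\ldots$ for mixed Nash, correlated and coarse correlated equilibria.
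\end{theorem}

We prove a guarantee for each bidder separately. A bid is \emph{flat} if all of its positive entries are equal.

\begin{lemma}\label{lem:flat}
Fix a bidder $i$ and $x\in\{0,\dots,k\}$. Let $\alpha=x/k$ and $\theta=\lambda+(1-\lambda)\alpha$. There is a random flat admissible bid $b_i^*$ such that every admissible profile $b$ satisfies
\[
\theta\bigl(\E[u_i(b_i^*,b_{-i})]+P_i(b)\bigr)+(1-\lambda)\,\alpha\,W_{-i}(b)\ \ge\ \lambda\,v_i(x).
\]
\end{lemma}
\begin{proof}
For $x=0$, the zero bid works. Let $x\ge1$ and $a=v_i(x)/x$. For $1\le q\le x$, let $f_q$ be the bid whose first $q$ entries are $a$ and whose other entries are $0$. By submodularity, $v_i(j)\ge ja$ for $j\le x$, so $f_q$ is admissible. We claim that
\begin{equation}\label{eq:flat}
u_i(f_q,b_{-i})\ \ge\ q\,(a-\beta_i(q)).
\end{equation}
If $a\le\beta_i(q)$, this holds because utilities are non-negative. Otherwise, $i$ wins at least $q$ units by Lemma~\ref{lem:thresholds}(c). By Lemma~\ref{lem:thresholds}(b), the price is $\beta_i(q)$ if he wins exactly $q$ units, and $0$ if he wins more. In both cases \eqref{eq:flat} follows from $v_i(q)\ge qa$.

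For $y\in[1-\kappa,1]$, define
\[
q(y)=\min\{\lceil yk\rceil,\,x\},\qquad g(y)=(1-\lambda)\,\frac{x}{q(y)} .
\]
Since $\alpha\le1$ and $y\le1$, we have $x/q(y)\le\max\{\alpha/y,1\}\le 1-\alpha+\alpha/y$. Hence, by \eqref{eq:kappa},
\[
\int_{1-\kappa}^1g(y)\,dy\ \le\ (1-\lambda)\bigl((1-\alpha)\kappa+\alpha(1+\kappa)\bigr)=(1-\lambda)(\kappa+\alpha)=\theta .
\]
We may therefore define $b_i^*$ as follows: draw $y$ with density $g(y)/\theta$ and bid $f_{q(y)}$, and with the remaining probability submit the zero bid. By \eqref{eq:flat} and the monotonicity of the thresholds,
\begin{align*}
\theta\,\E[u_i(b_i^*,b_{-i})]
&\ \ge\ (1-\lambda)\,x\int_{1-\kappa}^1\bigl(a-\beta_i(q(y))\bigr)\,dy\\
&\ \ge\ (1-\lambda)\kappa\,v_i(x)-(1-\lambda)\,x\int_0^1\beta_i(\lceil yk\rceil)\,dy
\ =\ \lambda\,v_i(x)-(1-\lambda)\,\alpha\sum_{j=1}^k\beta_i(j).
\end{align*}
By Lemma~\ref{lem:thresholds}(b), the first $x_i(b)$ thresholds are at most $p(b)$. By Lemma~\ref{lem:thresholds}(a), the remaining ones are the winning entries of the other bidders. With \eqref{eq:basic}, this gives
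\[
\sum_{j=1}^k\beta_i(j)\ \le\ P_i(b)+W_{-i}(b).
\]
The lemma follows because $(1-\lambda)\alpha\le\theta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:complete}]
Apply Lemma~\ref{lem:flat} to each bidder $i$ with $x=x_i^*$, so that $\alpha_i=x_i^*/k$ and $\theta_i=\lambda+(1-\lambda)\alpha_i$. The $\alpha_i$ add up to $1$. Summing over the bidders and using \eqref{eq:identity} gives \eqref{eq:smooth}. By Proposition~\ref{prop:extension}(a), the price of anarchy of coarse correlated equilibria is at most $1/\lambda=R_1$. Example~\ref{ex:tight} below gives a matching lower bound with pure equilibria.
\end{proof}

The following example, a version of the one in \cite{birmpas}, is included for completeness.

\begin{example}\label{ex:tight}
Let $k$ be large, $t=\lceil(1-\kappa)k\rceil$ and $V=\sum_{j=t+1}^k(1-t/j)$. Bidder 1 has $v_1(j)=j$ and bids $1$ on $t$ units. Bidder 2 has value $V$ for any positive number of units. His positive entries are the numbers $1-t/j$ for $t<j\le k$, in decreasing order. Both bids are admissible. There are exactly $k$ positive entries, so the price is $0$.

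Bidder 2 obtains his largest possible utility. Bidder 1 has utility $t$. If he wins $j>t$ units, the price is at least $\beta_1(j)=1-t/j$, and his utility is at most $t$. Hence the profile is a pure Nash equilibrium. Its welfare is $t+V$, whereas $\OPT\ge k-1+V$. By \eqref{eq:kappa},
\[
\frac Vk\ \longrightarrow\ \int_{1-\kappa}^1\Bigl(1-\frac{1-\kappa}{y}\Bigr)dy=\kappa^2+\kappa-1\qquad(k\to\infty).
\]
The ratio $(k-1+V)/(t+V)$ therefore tends to $(\kappa^2+\kappa)/\kappa^2=R_1$.
\end{example}

The guarantee for individual bidders that was stated in the introduction holds for any number of units, not only for the optimal one.

\begin{corollary}
In every coarse correlated equilibrium, for every bidder $i$ and every $x\in\{0,\dots,k\}$,
\[
\E[W_i(b)]+(R_1-1)\,\frac xk\,\E[W(b)]\ \ge\ v_i(x).
\]
\end{corollary}
\begin{proof}
Lemma~\ref{lem:flat} and the equilibrium condition give $\theta\,\E[W_i(b)]+(1-\lambda)\alpha\,\E[W_{-i}(b)]\ge\lambda v_i(x)$. The left-hand side equals $\lambda\,\E[W_i(b)]+(1-\lambda)\alpha\,\E[W(b)]$. Divide by $\lambda$.
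\end{proof}

\begin{remark}
Theorem~\ref{thm:complete} also holds under the \emph{uniform bidding} interface \cite{dekeijzer}, which allows only flat bids. The upper bound uses only flat deviations. For the lower bound, split the indices $t+1,\dots,k$ of Example~\ref{ex:tight} into $O(\sqrt k)$ intervals of length at most $\lceil\sqrt k\rceil$, and replace bidder 2 by one bidder per interval. This bidder submits the largest number $1-t/j$ of his interval on as many units as the interval has indices. His value for any positive number of units is the sum of his entries. The thresholds of bidder 1 do not decrease, so the profile is again an equilibrium. Its welfare and the lower bound on $\OPT$ change by $O(\sqrt k)$.
\end{remark}

\section{Incomplete Information}\label{sec:bayes}

The weights in Section~\ref{sec:complete} depend on the optimal allocation, which a bidder with incomplete information does not know. We now give all bidders the same weight and use a deviation that depends only on a bidder's own valuation.

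\subsection{Upper Bound}

In this subsection, $\kappa=\kappa_2$. By \eqref{eq:kappa},
\begin{equation}\label{eq:integrals}
\int_0^\kappa\frac{d\gamma}{1-\gamma}=2\kappa,\qquad\qquad\int_0^\kappa\frac{\gamma\,d\gamma}{1-\gamma}=\kappa .
\end{equation}

\begin{theorem}\label{thm:bayes}
For every prior, possibly correlated, every Bayesian coarse equilibrium of the uniform price auction satisfies $\E[\OPT]\le R_2\cdot\E[W(b)]$. In particular, the price of anarchy of Bayes-Nash equilibria is less than $2.2551$.
\end{theorem}

The deviation of bidder $i$ is $b_i^*=\gamma m_i$, his vector of marginal values scaled by a random factor $\gamma\in[0,\kappa]$ with density $1/(2\kappa(1-\gamma))$. This bid is admissible. The following lemma charges the bidder for the thresholds of the units that he is missing. It also credits him with his entries for the units that he holds in excess. The credit is possible because the deviation wins back valuable units at a low price.

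\begin{lemma}\label{lem:scale}
For every bidder $i$, every $x\in\{0,\dots,k\}$ and every admissible profile $b$,
\[
2\kappa\bigl(\E[u_i(b_i^*,b_{-i})]+P_i(b)\bigr)+(1-\kappa)W_i(b)\ \ge\ \kappa\,v_i(x)+\sum_{x<j\le x_i(b)}b_i(j)-\sum_{x_i(b)<j\le x}\beta_i(j).
\]
\end{lemma}
\begin{proof}
We drop the index $i$ from $v_i$, $m_i$ and $\beta_i$. Let $z=x_i(b)$, $p=p(b)$ and $\mu=m(z+1)$. By Lemma~\ref{lem:thresholds}(b), $\beta(j)\le p$ for $j\le z$. Let $q(\gamma)$ and $\pi(\gamma)$ be the number of units won by $i$ and the price in the profile $(\gamma m,b_{-i})$. We split the utility of the deviation over the units:
\[
2\kappa\,\E[u_i(b_i^*,b_{-i})]=\sum_{j=1}^kg_j,\qquad\text{where}\quad g_j=\int_0^\kappa\mathbf 1[j\le q(\gamma)]\;\frac{m(j)-\pi(\gamma)}{1-\gamma}\,d\gamma .
\]

\emph{A bound for all units.} If $j\le q(\gamma)$, then $\pi(\gamma)\le\gamma m(j)$ by Lemma~\ref{lem:thresholds}(b), so the integrand of $g_j$ is at least $m(j)$. By Lemma~\ref{lem:thresholds}(c), this happens whenever $\gamma m(j)>\beta(j)$. Therefore
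\begin{equation}\label{eq:all}
g_j\ \ge\ \max\{0,\ \kappa m(j)-\beta(j)\}.
\end{equation}
Since $2\kappa\ge1$, it follows that
\begin{equation}\label{eq:excess}
g_j+2\kappa p\ \ge\ \kappa m(j)\qquad\text{for }j\le z.
\end{equation}

\emph{A second bound for the units won under $b$.} We show that
\begin{equation}\label{eq:kept}
g_j+2\kappa p\ \ge\ 2\kappa m(j)-\max\{p,\mu\}\qquad\text{for }j\le z.
\end{equation}
This is clear if $m(j)\le p$, so assume $m(j)>p$. First, we claim that $\pi(\gamma)\le\max\{p,\gamma\mu\}$ whenever $q=q(\gamma)\ge1$. We use Lemma~\ref{lem:thresholds} in each of three cases.
\begin{itemize}\itemsep0pt
\item If $q>z$, then $\pi(\gamma)\le\gamma m(q)\le\gamma\mu$.
\item If $q=z$, then $\pi(\gamma)=\max\{\gamma\mu,\beta(z)\}\le\max\{\gamma\mu,p\}$.
\item If $q<z$, then $\gamma m(q+1)\le\beta(q+1)\le p$ and $\beta(q)\le p$, so $\pi(\gamma)\le p$.
\end{itemize}
Let $\delta=\max\{0,\mu-p\}$, so that $\max\{p,\gamma\mu\}\le p+\gamma\delta$. For $\gamma>p/m(j)$, unit $j$ is won, and the integrand of $g_j$ is at least $(m(j)-p-\gamma\delta)/(1-\gamma)$. For $\gamma\le p/m(j)$, the integrand is non-negative, while this fraction is at most $m(j)$. The latter range has length at most $p/m(j)$. Hence, by \eqref{eq:integrals},
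\[
g_j\ \ge\ \int_0^\kappa\frac{m(j)-p-\gamma\delta}{1-\gamma}\,d\gamma-p\ =\ 2\kappa(m(j)-p)-\kappa\delta-p .
\]
As $p+\kappa\delta\le\max\{p,\mu\}$, this proves \eqref{eq:kept}.

\emph{Summing over the units.} Let $y=\min\{x,z\}$. Use \eqref{eq:kept} for $j\le y$, \eqref{eq:excess} for $y<j\le z$, and \eqref{eq:all} for $j>z$. This gives
\begin{align*}
\sum_{j=1}^kg_j+2\kappa pz
&\ \ge\ 2\kappa v(y)-y\max\{p,\mu\}+\kappa\bigl(v(z)-v(y)\bigr)+\kappa\bigl(v(x)-v(y)\bigr)-\sum_{z<j\le x}\beta(j)\\
&\ =\ \kappa v(x)+\kappa v(z)-y\max\{p,\mu\}-\sum_{z<j\le x}\beta(j).
\end{align*}
After adding $(1-\kappa)W_i(b)=(1-\kappa)v(z)$ to both sides, it remains to show that
\[
v(z)-y\max\{p,\mu\}\ \ge\ \sum_{y<j\le z}b_i(j).
\]
Both sides vanish if $z=0$. If $z\ge1$, then $p\le v(z)/z$ by \eqref{eq:basic}, and $\mu\le v(z)/z$ by submodularity. So the left-hand side is at least $(z-y)\,v(z)/z$. By \eqref{eq:basic}, $v(z)/z$ is at least the average of $b_i(1),\dots,b_i(z)$. The right-hand side is the sum of the $z-y$ smallest of these entries, and the inequality follows.
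\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bayes}]
Fix $v$ and an admissible profile $b$, and apply Lemma~\ref{lem:scale} to each bidder with $x=x_i^*$. We claim that
\begin{equation}\label{eq:exchange}
\sum_i\ \sum_{x_i(b)<j\le x_i^*}\beta_i(j)\ \le\ \sum_i\ \sum_{x_i^*<j\le x_i(b)}b_i(j).
\end{equation}
Both allocations use $k$ units, so the two sides have the same number of terms. We can thus partition the entries on the right among the bidders $i$ with $x_i^*>x_i(b)$, giving $x_i^*-x_i(b)$ entries to bidder $i$. These are winning entries of bidders other than $i$. By Lemma~\ref{lem:thresholds}(a), the thresholds of $i$ on the left are the $x_i^*-x_i(b)$ smallest such entries. This proves \eqref{eq:exchange}.

Now sum the inequalities of Lemma~\ref{lem:scale}, use \eqref{eq:exchange}, and divide by $1+\kappa$. The result is \eqref{eq:smooth} with $\lambda=\kappa/(1+\kappa)=1/R_2$ and $\theta_i=2\kappa/(1+\kappa)$ for all $i$. The deviation $b_i^*$ depends only on $v_i$, so Proposition~\ref{prop:extension}(b) applies.
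\end{proof}

\subsection{Lower Bound for Correlated Valuations}

Example~\ref{ex:tight} is also a lower bound for independent valuations. With correlation, a bidder can be deterred from bidding for more units in one state by the price increase that he would cause in another.

\begin{proposition}\label{prop:lower}
With correlated valuations, the price of anarchy of pure Bayes-Nash equilibria is at least
\[
\frac{2-\frac14\ln5+\frac8{29}}{\frac54-\frac14\ln5}\ >\ 2.21 .
\]
\end{proposition}
\begin{proof}
Let $k\ge2$ and $L\ge1$ be integers. Set $r=29/32$, $\omega=1/(4r)=8/29$ and $N=(k-1)/4$. For $1\le q\le k$, let
\[
c(q)=\frac{q-1}{q+N},\qquad\text{and let}\quad V=\sum_{q=2}^kc(q).
\]
The function $c$ is increasing, $c(k)<4/5$, and
\begin{equation}\label{eq:curve}
q\,(1-c(q))=1+N\,c(q).
\end{equation}

\emph{The prior.} The bidders are $0,1,\dots,k$. A bidder $i\ge1$ has \emph{rate} $a$ if $v_i(j)=aj$. Let $a_\ell=r^{-\ell}$ for $0\le\ell\le L$. The prior has the following states, with probabilities proportional to the given weights. Here $1\le\ell\le L$ and $1\le i\le k$, and bidders who are not mentioned have valuation zero.
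\begin{itemize}\itemsep0pt
\item State $A(\ell,i)$ has weight $1/a_\ell$. Bidder $i$ has rate $a_\ell$, and bidder $0$ has value $a_\ell V$ for any positive number of units.
\item State $B(\ell,i)$ has weight $\omega/a_\ell$. Bidder $i$ has rate $a_\ell$, and the other bidders in $\{1,\dots,k\}$ have rate $a_{\ell-1}$.
\item State $C$ has weight $N/a_L$. Bidders $1,\dots,k$ all have rate $a_L$.
\end{itemize}

\emph{The strategies.} A bidder with rate $a>0$ bids $a$ on one unit. Bidder $0$, with value $a_\ell V$, submits the positive entries $a_\ell c(k),\dots,a_\ell c(2)$. All other entries are zero. These bids are admissible. Every state has exactly $k$ positive entries, so the price is always $0$.

\emph{The equilibrium conditions.} Bidder $0$ always obtains his largest possible utility, and a bidder with valuation zero has only one admissible bid. Consider a bidder $i\ge1$ with rate $a_\ell$, where $\ell\ge1$. Divide all values and bids by $a_\ell$, and multiply all weights by $a_\ell$. Bidder $i$ is in one of three situations, and his current utility is $1$ in each of them.
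\begin{enumerate}\itemsep0pt
\item[(i)] With weight $1$, the state is $A(\ell,i)$. His thresholds are $\beta_i(q)=c(q)$.
\item[(ii)] With weight $\omega$, the state is $B(\ell,i)$. His thresholds are $\beta_i(q)=r$ for $q\ge2$.
\item[(iii)] With total weight $(k-1)\omega r=N$, the state is $B(\ell+1,i')$ for some $i'\ne i$ (or $C$, if $\ell=L$). His thresholds are $\beta_i(q)\ge1$ for $q\ge2$.
\end{enumerate}
Take any admissible deviation, and let $s\le1$ be its second entry. By Lemma~\ref{lem:thresholds}(b), the price is at least $s$ if he wins exactly one unit. If he wins $q\ge2$ units, then the price is at least $\beta_i(q)$, and $s\ge\beta_i(q)$.

In situation (i), \eqref{eq:curve} shows that his utility is at most $1+N\min\{s,4/5\}$. In situation (iii), it is at most $1-s$. In situation (ii), it is at most $1$ if $s<r$. If $s\ge r$, it is at most $\max\{1,k(1-r)\}\le1+(k-1)(1-r)$. Hence the total weighted gain is at most $Ns-Ns=0$ if $s<r$. If $s\ge r$, it is at most
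\[
\frac45N-rN+\omega(k-1)(1-r)=N\Bigl(\frac45-\frac{29}{32}+\frac3{29}\Bigr)<0 .
\]
A bidder with rate $a_0$ is always in a situation of type (iii), so he cannot gain either. The strategies therefore form a Bayes-Nash equilibrium.

\emph{The welfare.} Each pair of states $A(\ell,i)$, $B(\ell,i)$ contributes $1+V+\omega+N$ to the weighted equilibrium welfare, and at least $k-1+V+\omega k$ to the weighted optimum. There are $Lk$ such pairs. State $C$ contributes $Nk$ to both. As $L\to\infty$, the resulting lower bound on the ratio tends to
\[
\frac{k-1+V+\omega k}{1+V+\omega+N}.
\]
Finally, $V/k\to\int_0^1\frac{y}{y+1/4}\,dy=1-\frac14\ln5$ as $k\to\infty$. The limit is the stated fraction, whose value is $2.2102\ldots$.
\end{proof}

\section{Conclusions and Future Work}

Under complete information, neither randomization nor no-regret learning makes the uniform price auction less efficient in the worst case than its pure equilibria. Correlated private information does, but by at most about three percent. The tight bound comes from giving each bidder his own weight on the welfare of the others, a device similar to one used to model altruism.

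The main remaining question is the exact Bayesian price of anarchy. We conjecture that it equals $R_1$ for independent valuations. By Proposition~\ref{prop:lower}, a proof would have to use independence, so it cannot follow from Proposition~\ref{prop:extension}(b). For correlated valuations, we do not expect either of our bounds to be tight.

It would also be interesting to treat subadditive valuations, for which the upper bound of \cite{dekeijzer} is $4$. More generally, weights chosen from the optimal allocation may help in other auctions whose known analysis charges a bidder for his own bids.

\begin{thebibliography}{99}\itemsep0pt

\bibitem{ausubel}
L.~M. Ausubel, P.~Cramton, M.~Pycia, M.~Rostek, and M.~Weretka.
Demand reduction and inefficiency in multi-unit auctions.
\emph{Review of Economic Studies}, 81(4), 2014.

\bibitem{birmpas}
G.~Birmpas, E.~Markakis, O.~Telelis, and A.~Tsikiridis.
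Tight welfare guarantees for pure Nash equilibria of the uniform price auction.
\emph{Theory of Computing Systems}, 63(7), 2019.

\bibitem{gsp}
I.~Caragiannis, C.~Kaklamanis, P.~Kanellopoulos, M.~Kyropoulou, B.~Lucier, R.~Paes Leme, and \'E.~Tardos.
Bounding the inefficiency of outcomes in generalized second price auctions.
\emph{Journal of Economic Theory}, 156, 2015.

\bibitem{chen}
P.-A. Chen, B.~de Keijzer, D.~Kempe, and G.~Sch\"afer.
The robust price of anarchy of altruistic games.
In \emph{Proc. WINE}, 2011. Full version on arXiv, December 2011.

\bibitem{colini}
R.~Colini-Baldeschi, S.~Klumper, T.~Kroll, S.~Leonardi, G.~Sch\"afer, and A.~Tsikiridis.
Optimal type-dependent liquid welfare guarantees for autobidding agents with budgets.
arXiv preprint, 2025.

\bibitem{dekeijzer}
B.~de Keijzer, E.~Markakis, G.~Sch\"afer, and O.~Telelis.
Inefficiency of standard multi-unit auctions.
In \emph{Proc. ESA}, 2013.

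\bibitem{deng}
Y.~Deng, J.~Mao, V.~Mirrokni, H.~Zhang, and S.~Zuo.
Efficiency of the first-price auction in the autobidding world.
In \emph{Proc. NeurIPS}, 2024.

\bibitem{kp}
E.~Koutsoupias and C.~Papadimitriou.
Worst-case equilibria.
In \emph{Proc. STACS}, 1999.

\bibitem{kroll}
T.~Kroll, G.~Sch\"afer, and A.~Tsikiridis.
Tight liquid welfare guarantees for auctions with budgets.
arXiv:2609.39532, 2026.

\bibitem{lpl}
B.~Lucier and R.~Paes Leme.
GSP auctions with correlated types.
In \emph{Proc. EC}, 2011.

\bibitem{mt}
E.~Markakis and O.~Telelis.
Uniform price auctions: Equilibria and efficiency.
\emph{Theory of Computing Systems}, 57(3), 2015.

\bibitem{nadav}
U.~Nadav and T.~Roughgarden.
The limits of smoothness: A primal-dual framework for price of anarchy bounds.
In \emph{Proc. WINE}, 2010.

\bibitem{roughgarden}
T.~Roughgarden.
Intrinsic robustness of the price of anarchy.
\emph{Journal of the ACM}, 62(5), 2015.

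\bibitem{survey}
T.~Roughgarden, V.~Syrgkanis, and \'E.~Tardos.
The price of anarchy in auctions.
\emph{Journal of Artificial Intelligence Research}, 59, 2017.

\bibitem{st}
V.~Syrgkanis and \'E.~Tardos.
Composable and efficient mechanisms.
In \emph{Proc. STOC}, 2013.

\end{thebibliography}

\end{document}
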